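# A short proof of the Cordero–Nicola theorem for pseudodifferential operators on $L^p$, Wiener amalgam and modulation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero and Nicola determined the exponents for which every symbol in $M^{p,q}$ defines a bounded operator on $L^r$, on $W(L^r,L^s)$, or on $M^{r,s}$. We give a short proof of these characterizations, with all endpoints. Both directions come down to one symmetric inequality for two short-time Fourier transforms. In the admissible range it follows from the inequalities of Young and Hausdorff–Young. Outside that range it fails for a pair of Gaussians.

## 1. Introduction

To a symbol $a\in\mathcal S'(\mathbb R^{2d})$ one associates the operator

$$a(x,D)f(x)=\int_{\mathbb R^d}a(x,\omega)\hat f(\omega)e^{2\pi ix\omega}\,d\omega,\qquad f\in\mathcal S(\mathbb R^d),$$

with values in $\mathcal S'(\mathbb R^d)$. We call it *bounded* on a space $X$ if it maps $\mathcal S$ into $X$ and $\|a(x,D)f\|_X\le C\|f\|_X$ for all $f\in\mathcal S$.

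Sjöstrand [13] proved $L^2$-boundedness for a class of nonsmooth symbols, later identified with Feichtinger's modulation space $M^{\infty,1}$. Gröchenig and Heil extended this to operators acting on modulation spaces [8, 9], and determined which classes $M^{p,q}$ give $L^2$-bounded operators [10]. Cordero and Nicola [3] then solved the problem for the Wiener amalgam spaces, which include $L^r=W(L^r,L^r)$. Their theorem is the following (Theorems 3.3 and 4.2 below).

*Let $1\le p,q,r,s\le\infty$. The operator $a(x,D)$ is bounded on $W(L^r,L^s)$ for every $a\in M^{p,q}(\mathbb R^{2d})$ if and only if*

$$\frac1p\ge\Big|\frac1r-\frac12\Big|+\frac1{q'},\qquad q\le\min\{r,r',s,s'\}.\tag{1.1}$$

They also proved a companion result (Theorem 5.1 below).

*Let $1\le p,q,r,s\le\infty$. The operator $a(x,D)$ is bounded on $M^{r,s}$ for every $a\in M^{p,q}(\mathbb R^{2d})$ if and only if*

$$p\le q',\qquad q\le\min\{r,r',s,s'\}.\tag{1.2}$$

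In [3], the sufficiency of (1.1) rests on three endpoint estimates and two rounds of complex interpolation of modulation and amalgam spaces. Necessity is proved by estimating the norms of three families of symbols, using stationary phase and a lattice construction, and by passing to adjoints through the Weyl calculus.

The closest later work is that of Guo and Zhao [11], who recover (1.1) within a much more general multilinear and weighted theory. They pass to the Rihaczek distribution and split its boundedness into a local and a global problem. They prove a self-improvement property with Gabor frames and Khinchin's inequality, and then determine the exponents for each problem. For extensions of (1.2) see [5, 6], and for other $L^r$ results see [7, 12].

The proof given here works throughout with the quantity

$$N(f,g)=\Big\|\,\big\|Vf(z)\,Vg(z+w)\big\|_{L^{p'}_z(\mathbb R^{2d})}\Big\|_{L^{q'}_w(\mathbb R^{2d})},\tag{1.3}$$

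where $V$ is the short-time Fourier transform with Gaussian window. The question is whether

$$N(f,g)\lesssim\|f\|_X\|g\|_{X'},\qquad f,g\in\mathcal S(\mathbb R^d).\tag{1.4}$$

Here $X$ is $W(L^r,L^s)$ or $M^{r,s}$, and $X'$ denotes the space of the same kind with exponents $r',s'$.

A power of $N$ is the norm of a convolution. Young's inequality, with exponents chosen separately in time and in frequency, therefore reaches the whole admissible region at once. For the converse we restrict the integrals in (1.3) to boxes and insert Gaussians. The symmetry $N(f,g)=N(g,f)$ takes the place of adjoints. We need no interpolation of modulation or amalgam spaces, no stationary phase, no frames and no random signs, and we never construct a test symbol.

Several ingredients have been used before.

- The reduction to a product of short-time Fourier transforms is standard [1, 8, 11].
- Young's inequality is used in this way for modulation norms in [5], following [2, 14]. Lemma 3.1 is that argument, stated for both orders of integration.
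- Lemma 3.2 is a familiar embedding, used for instance in [4]. Cunanan [7] observed, for $M^{\infty,1}$ symbols, that integrating in frequency first gives better $L^r$ results than passing through modulation spaces.
- Dilated Gaussians serve as test functions in [3, 5]. The idea of playing a chirp against a narrow Gaussian comes from [3, Section 4].

Our contribution is the direct route through these ingredients, in which necessity requires only pointwise lower bounds read off from one Gaussian integral. We prove everything except the textbook facts in Lemma 2.1, the classical integral inequalities and the uniform boundedness principle. The same proof covers the Weyl quantization (Remark 2.3).

Section 2 contains the definitions and the reduction to (1.4). Sections 3 and 4 prove the sufficiency and the necessity of (1.1), and Section 5 treats (1.2).

**Notation.** We write $x\omega$ for the scalar product, $\hat f(\omega)=\int f(t)e^{-2\pi it\omega}dt$, and $1/p+1/p'=1$. The pairing $\langle\cdot,\cdot\rangle$ on $\mathcal S'\times\mathcal S$ is conjugate-linear in its second entry. Constants in $\lesssim$, $\gtrsim$, $\asymp$ are independent of the functions, the symbols and the parameter $\lambda$. We put $\varphi_c(t)=e^{-\pi c|t|^2}$ for $\operatorname{Re}c>0$, and $\varphi=\varphi_1$.

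## 2. Preliminary results

### 2.1. Function spaces

Let $Q_n=n+[0,1)^d$ for $n\in\mathbb Z^d$. The Wiener amalgam space $W(L^r,L^s)$ is the space of measurable functions with finite norm

$$\|f\|_{W(L^r,L^s)}=\big\|\big(\|f\|_{L^r(Q_n)}\big)_n\big\|_{\ell^s}.$$

The short-time Fourier transform (STFT) of $f\in\mathcal S'$ with a nonzero window $\psi\in\mathcal S$ is

$$V_\psi f(x,\omega)=\int f(t)\overline{\psi(t-x)}e^{-2\pi it\omega}dt,$$

and $V=V_\varphi$. In a mixed norm such as $L^u_xL^v_\omega$, the norm on the right is taken first. The modulation space $M^{p,q}$ is the space of $f\in\mathcal S'$ for which $\|f\|_{M^{p,q}}=\|Vf\|_{L^q_\omega L^p_x}$ is finite. Its basic properties are in [8, Sections 11.2, 11.3 and 12.2].

**Lemma 2.1.** *Let $1\le p,q\le\infty$.*

*(i) $M^{p,q}$ is a Banach space, and every nonzero Schwartz window gives an equivalent norm.*

*(ii) $M^{p,q}\hookrightarrow M^{\tilde p,\tilde q}$ if $p\le\tilde p$ and $q\le\tilde q$.*

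*(iii) For $u\in\mathcal S'$, with infinite values allowed,*

$$\|u\|_{M^{p,q}}\asymp\sup\{|\langle u,h\rangle|:\ h\in\mathcal S,\ \|h\|_{M^{p',q'}}\le1\}.$$

Part (iii) does not require density of $\mathcal S$, so it includes the endpoints. One inequality is Hölder's, applied to $\|\varphi\|_2^2\langle u,h\rangle=\langle Vu,Vh\rangle$. For the other, take $h=V^*F$ with $F$ bounded and compactly supported. Then $h\in\mathcal S$, $\langle u,h\rangle=\langle Vu,F\rangle$ and $\|h\|_{M^{p',q'}}\lesssim\|F\|_{L^{q'}_\omega L^{p'}_x}$.

### 2.2. STFT and Rihaczek distribution

For $f,g\in\mathcal S(\mathbb R^d)$, the definition of $a(x,D)$ means that

$$\langle a(x,D)f,g\rangle=\langle a,R(g,f)\rangle,\qquad R(g,f)(x,\omega)=e^{-2\pi ix\omega}g(x)\overline{\hat f(\omega)}.\tag{2.1}$$

The Schwartz function $R(g,f)$ is the Rihaczek distribution of $g$ and $f$.

**Proposition 2.2.** *(i) For $a\in M^{p,q}$ and $f,g\in\mathcal S$,*

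$$|\langle a(x,D)f,g\rangle|\lesssim\|a\|_{M^{p,q}}N(f,g).$$

*(ii) If $a(x,D)$ is bounded on $X$ for every $a\in M^{p,q}$, then (1.4) holds.*

*Proof.* Take the window $\Phi=R(\varphi,\varphi)$. In the integral defining $V_\Phi R(g,f)$ the variables separate:

$$V_\Phi R(g,f)\big((x,\omega),(\xi,y)\big)=e^{2\pi ix\omega}\,Vg(x,\omega+\xi)\int\overline{\hat f(\eta)}\,\varphi(\eta-\omega)e^{-2\pi i\eta(x+y)}d\eta.$$

By Plancherel's theorem, the last integral has modulus $|Vf(x+y,\omega)|$. Substituting $z=(x+y,\omega)$ and $w=(-y,\xi)$ gives

$$\|R(g,f)\|_{M^{p',q'}}\asymp N(f,g).\tag{2.2}$$

Now (i) follows from (2.1) and Lemma 2.1(iii).

For (ii), consider the continuous functionals $a\mapsto\langle a,R(g,f)\rangle$ on $M^{p,q}$, indexed by $f,g\in\mathcal S$ with $\|f\|_X\le1$ and $\|g\|_{X'}\le1$. They are pointwise bounded, by (2.1), the hypothesis and the inequality $|\langle h,g\rangle|\lesssim\|h\|_X\|g\|_{X'}$. Hence they are uniformly bounded. By Lemma 2.1(iii), the corresponding functions $R(g,f)$ form a bounded set in $M^{p',q'}$. In view of (2.2), this is (1.4). ∎

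**Remark 2.3.** The Weyl operator is given by $\langle L_af,g\rangle=\langle a,W(g,f)\rangle$, where $W$ is the cross-Wigner distribution. By [8, Lemma 14.5.1],

$$|V_{W(\varphi,\varphi)}W(g,f)(z,\zeta)|=|Vf(z+\tilde\zeta/2)|\,|Vg(z-\tilde\zeta/2)|,\qquad\tilde\zeta=(\zeta_2,-\zeta_1).$$

Thus (2.2) holds with $W$ in place of $R$. Proposition 2.2, and with it every theorem below, then holds for $L_a$.

## 3. Boundedness on Wiener amalgam spaces: sufficient conditions

We first estimate $N$ by mixed norms of the STFT, and then estimate those by amalgam norms.

**Lemma 3.1.** *Let $q\le2\le p$. For $j=1,2$, let $\alpha_j,\beta_j\in[1,q']$ satisfy*

$$\frac1{\alpha_j}+\frac1{\beta_j}\ge\frac1{p'}+\frac1{q'}.$$

*Then there are exponents $u_j\ge\alpha_j$ and $v_j\ge\beta_j$ such that*

$$N(f,g)\le\|Vf\|_{L^{u_1}_xL^{u_2}_\omega}\|Vg\|_{L^{v_1}_xL^{v_2}_\omega},\qquad f,g\in\mathcal S.$$

*The same holds with the norms $L^{u_2}_\omega L^{u_1}_x$ and $L^{v_2}_\omega L^{v_1}_x$.*

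*Proof.* As $\alpha_j$ and $\beta_j$ increase to $q'$, the sum of their reciprocals decreases to $2/q'\le1/p'+1/q'$. So there are $u_j\in[\alpha_j,q']$ and $v_j\in[\beta_j,q']$ with

$$\frac1{u_j}+\frac1{v_j}=\frac1{p'}+\frac1{q'}.$$

This forces $u_j,v_j\ge p'$. Multiplied by $p'$, it is the exponent relation in Young's inequality $L^{u_j/p'}*L^{v_j/p'}\subset L^{q'/p'}$.

Put $F(z)=|Vf(-z)|^{p'}$ and $G(z)=|Vg(z)|^{p'}$, so that $N(f,g)^{p'}=\|F*G\|_{q'/p'}$. Minkowski's inequality and Young's inequality in $\omega$ give

$$\|(F*G)(x,\cdot)\|_{q'/p'}\le\int\|F(x-y,\cdot)\|_{u_2/p'}\,\|G(y,\cdot)\|_{v_2/p'}\,dy.$$

Young's inequality in $x$ now proves the first estimate. For the second, treat the two variables in the opposite order. ∎

**Lemma 3.2.** *If $u_1\ge s$ and $u_2\ge\max\{r',2\}$, then*

$$\|Vf\|_{L^{u_1}_xL^{u_2}_\omega}\lesssim\|f\|_{W(L^r,L^s)},\qquad f\in\mathcal S.$$

*Proof.* Let $b_n=\|f\|_{L^r(Q_n)}$, and note that $u_2'\le\min\{r,2\}$. For $x\in Q_m$, the Hausdorff–Young inequality and Hölder's inequality on each cube give

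$$\|Vf(x,\cdot)\|_{u_2}\le\|f\,\varphi(\cdot-x)\|_{u_2'}\lesssim\sum_ne^{-|m-n|}b_n.$$

The $\ell^{u_1}$ norm in $m$ of the right-hand side is $\lesssim\|b\|_{\ell^{u_1}}\le\|b\|_{\ell^s}$. ∎

**Theorem 3.3.** *If (1.1) holds, then for all $a\in M^{p,q}$ and $f\in\mathcal S$,*

$$\|a(x,D)f\|_{W(L^r,L^s)}\lesssim\|a\|_{M^{p,q}}\|f\|_{W(L^r,L^s)}.$$

*Proof.* The condition $q\le\min\{r,r'\}$ gives $q\le2$ and $|1/r-1/2|+1/q'\le1/2$. Thus (1.1) also holds with $p=2$, and by Lemma 2.1(ii) we may assume $p\ge2$. Take

$$(\alpha_1,\beta_1)=(s,s'),\qquad(\alpha_2,\beta_2)=\big(\max\{r',2\},\max\{r,2\}\big).$$

By (1.1), all four numbers are at most $q'$, and

$$\frac1{\alpha_1}+\frac1{\beta_1}=1\ \ge\ \frac1{\alpha_2}+\frac1{\beta_2}=1-\Big|\frac1r-\frac12\Big|\ \ge\ \frac1{p'}+\frac1{q'}.$$

So Lemmas 3.1 and 3.2 give (1.4), and Proposition 2.2(i) yields

$$|\langle a(x,D)f,g\rangle|\lesssim\|a\|_{M^{p,q}}\|f\|_{W(L^r,L^s)}\|g\|_{W(L^{r'},L^{s'})},\qquad g\in\mathcal S.\tag{3.1}$$

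Condition (1.1) remains true when $r$ and $s$ are replaced by $2$. That case of (3.1) shows that the distribution $a(x,D)f$ is an $L^2$ function. We may therefore apply the converse of Hölder's inequality to (3.1), with $g$ ranging over finite sums of test functions supported in the interiors of the cubes $Q_n$. This gives the stated bound for all $r,s$, including $1$ and $\infty$. ∎

## 4. Boundedness on Wiener amalgam spaces: necessary conditions

Consider the boxes $B(\mu,\nu)=\{(x,\omega):|x|\le\mu,\ |\omega|\le\nu\}$, whose measure is $\asymp(\mu\nu)^d$. If $A\subset B$ are two such boxes, then $A+B\subset2B$. Restricting (1.3) to $z\in A$ and $w\in B$ therefore gives

$$N(f,g)\ge|A|^{1/p'}|B|^{1/q'}\,\inf_A|Vf|\ \inf_{2B}|Vg|.\tag{4.1}$$

We apply this to a narrow Gaussian, a wide Gaussian and a chirp.

**Lemma 4.1.** *The following bounds hold for $\lambda\ge1$ and $1\le r,s\le\infty$.*

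| $h$ | $B$ | $\inf_{2B}\lvert Vh\rvert$ | $\lVert h\rVert_{W(L^r,L^s)}$ |
|---|---|---|---|
| $\varphi_{\lambda^2}$ | $B(1,\lambda)$ | $\gtrsim\lambda^{-d}$ | $\lesssim\lambda^{-d/r}$ |
| $\varphi_{\lambda^{-2}}$ | $B(\lambda,1)$ | $\gtrsim1$ | $\lesssim\lambda^{d/s}$ |
| $\varphi_{1+i\lambda}$ | $B(1,\lambda)$ | $\gtrsim\lambda^{-d/2}$ | $\lesssim1$ |

*Proof.* Completing the square gives

$$|V\varphi_c(x,\omega)|=|1+c|^{-d/2}e^{-\pi E},\qquad E=\operatorname{Re}\frac{c|x|^2+2ix\omega+|\omega|^2}{1+c}.\tag{4.2}$$

For real $c$ and for $c=1+i\lambda$ we have, respectively,

$$E=\frac{c|x|^2+|\omega|^2}{1+c},\qquad E=\frac{(2+\lambda^2)|x|^2+2\lambda x\omega+2|\omega|^2}{4+\lambda^2}.$$

In each row $E\le20$ on $2B$, which proves the lower bounds.

For the last column, the inequalities $\varphi_{\lambda^2}\le\varphi_{\lambda^2/2}\,\varphi_{1/2}$ and $\varphi(t)\lesssim e^{-|t|}$ give

$$\|\varphi_{\lambda^2}\|_{L^r(Q_n)}\lesssim\lambda^{-d/r}e^{-|n|},\qquad\|\varphi_{\lambda^{-2}}\|_{L^r(Q_n)}\lesssim e^{-|n|/\lambda}.$$

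Taking $\ell^s$ norms settles the first two rows. The third follows from $|\varphi_{1+i\lambda}|=\varphi$. ∎

**Theorem 4.2.** *If $a(x,D)$ is bounded on $W(L^r,L^s)$ for every $a\in M^{p,q}$, then (1.1) holds.*

*Proof.* By Proposition 2.2(ii),

$$N(f,g)\lesssim\|f\|_{W(L^r,L^s)}\|g\|_{W(L^{r'},L^{s'})}.\tag{4.3}$$

We combine this with (4.1) and Lemma 4.1 for three pairs $(f,g)$.

| $f$ | $g$ | $A$ | $B$ | resulting inequality |
|---|---|---|---|---|
| $\varphi$ | $\varphi_{\lambda^2}$ | $B(1,1)$ | $B(1,\lambda)$ | $\lambda^{d/q'-d}\lesssim\lambda^{-d/r'}$ |
| $\varphi$ | $\varphi_{\lambda^{-2}}$ | $B(1,1)$ | $B(\lambda,1)$ | $\lambda^{d/q'}\lesssim\lambda^{d/s'}$ |
| $\varphi_{1+i\lambda}$ | $\varphi_{\lambda^2}$ | $B(1,\lambda)$ | $B(1,\lambda)$ | $\lambda^{d/p'+d/q'-3d/2}\lesssim\lambda^{-d/r'}$ |

Letting $\lambda\to\infty$, we obtain in turn

$$q\le r',\qquad q\le s,\qquad\frac1p\ge\frac12-\frac1r+\frac1{q'}.$$

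Since $N(f,g)=N(g,f)$, estimate (4.3) also holds with $(r,s)$ replaced by $(r',s')$. Hence

$$q\le r,\qquad q\le s',\qquad\frac1p\ge\frac1r-\frac12+\frac1{q'}.$$

These six inequalities are (1.1). ∎

The case $s=r$ of Theorems 3.3 and 4.2 is the result for Lebesgue spaces.

**Corollary 4.3.** *The operator $a(x,D)$ is bounded on $L^r$ for every $a\in M^{p,q}$ if and only if $1/p\ge|1/r-1/2|+1/q'$ and $q\le\min\{r,r'\}$.*

## 5. Boundedness on modulation spaces

Here we use the other order of integration in Lemma 3.1, and the chirp is not needed.

**Theorem 5.1.** *The operator $a(x,D)$ is bounded on $M^{r,s}$ for every $a\in M^{p,q}$ if and only if (1.2) holds. In that case*

$$\|a(x,D)f\|_{M^{r,s}}\lesssim\|a\|_{M^{p,q}}\|f\|_{M^{r,s}},\qquad f\in\mathcal S.$$

*Proof.* Assume (1.2). Then $q\le2\le q'$, so by Lemma 2.1(ii) we may assume $p\ge2$. Since $1/p'+1/q'\le1$, Lemma 3.1 applies with $(\alpha_1,\beta_1)=(r,r')$ and $(\alpha_2,\beta_2)=(s,s')$. Its second estimate and Lemma 2.1(ii) give

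$$N(f,g)\le\|f\|_{M^{u_1,u_2}}\|g\|_{M^{v_1,v_2}}\lesssim\|f\|_{M^{r,s}}\|g\|_{M^{r',s'}}.$$

The operator bound follows from Proposition 2.2(i) and Lemma 2.1(iii).

Conversely, boundedness for every symbol gives (1.4) with $X=M^{r,s}$, by Proposition 2.2(ii). For real $c$, formula (4.2) is a product of a Gaussian in $x$ and a Gaussian in $\omega$. So for all exponents and $\lambda\ge1$,

$$\|\varphi_{\lambda^2}\|_{M^{r,s}}\asymp\lambda^{d/s-d},\qquad\|\varphi_{\lambda^{-2}}\|_{M^{r,s}}\asymp\lambda^{d/r}.$$

The first two pairs in the proof of Theorem 4.2 now give $q\le s$ and $q\le r$. By the symmetry of $N$, also $q\le s'$ and $q\le r'$. Finally, (4.1) with $f=g=\varphi_{\lambda^{-2}}$ and $A=B=B(\lambda,1)$ gives $\lambda^{d/p'+d/q'}\lesssim\lambda^d$, and hence $p\le q'$. ∎
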